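# The Bruno ideal need not be analytic: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Main Theorem of Martín-Vega and Panazzolo (arXiv:2602.13527) states that the Bruno ideal of an analytic logarithmic vector field satisfying Bruno's condition ω is analytic, and that the field can be analytically normalized modulo this ideal. This theorem cannot be proved at full strength, because it is false: both assertions fail for a quadratic vector field on $\mathbb C^4$. We give a short proof of a corrected theorem, which adds a nilpotency condition. We also determine exactly the linear parts for which the original statement holds. In particular, it is true in dimension at most 3 and false in every higher dimension.

## 1. Introduction

### 1.1 Notation

In coordinates $y=(y_1,\dots,y_n)$ put $D_i=y_i\,\partial/\partial y_i$. For a vector $G$ of series put $L_G=\sum G_iD_i$ and $DG=(D_jG_i)_{i,j}$. The same notation is used in the coordinates $x$. We study an analytic *logarithmic* vector field
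$$X=L_F,\qquad F\in\mathbb C\{x\}^n,\qquad F(0)=\lambda\ne0,$$
with linear part $S=L_\lambda$. For a series $u=\sum u_my^m$ put
$$\langle u\rangle=\sum_{\lambda\cdot m=0}u_my^m,\qquad \Sigma u=\sum_{\lambda\cdot m\neq0}\frac{u_m}{\lambda\cdot m}\,y^m .$$
We call $u$ *resonant* if $u=\langle u\rangle$. Both operators are linear over resonant series, and $\Sigma Su=S\Sigma u=u-\langle u\rangle$.

Both operators preserve every $S$-invariant ideal of formal series. Indeed, on jets of any fixed order they are polynomials in $S$, and ideals are closed in the Krull topology.

A vector or matrix listed among the generators of an ideal stands for its entries. An ideal of formal series is *analytic* if it is generated by convergent series.

Let $\omega_k$ be the minimum of $1$ and the nonzero numbers $|\lambda\cdot m|$ with $m\in\mathbb N^n$, $|m|\le2^k$. Bruno's condition is
$$\sum_k2^{-k}\log(1/\omega_k)<\infty.\tag{ω}$$
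The version in [MP] also allows one exponent equal to $-1$, and it implies this one. We say that $\lambda$ has *no small divisors* if $\inf_k\omega_k>0$.

A substitution $x=ye^{\hat h(y)}$, taken componentwise, transforms $X$ into $L_G$ exactly when
$$\hat PG=F(ye^{\hat h}),\qquad\text{where }\hat P=1+D\hat h.\tag{1}$$
This equation reads $S\hat h+G=F(ye^{\hat h})-D\hat h\,(G-\lambda)$. By induction on the degree, it has a unique formal solution with $\langle\hat h\rangle=0$ and $G$ resonant. The field $L_G$ is a Poincaré–Dulac normal form. Its Jordan decomposition is $X_{\rm ss}=S$, $X_{\rm nil}=L_{G-\lambda}$.

Put $M=DG$. Applying $D$ to (1) gives
$$L_G\hat P+\hat PM=(DF)(ye^{\hat h})\,\hat P.\tag{2}$$

The *Bruno ideal* is
$$B=(\lambda_iG_j-\lambda_jG_i)_{i,j}\subset\mathbb C[[y]].$$
We write $B(X)$ for the same ideal in the original coordinates. It is the ideal of coefficients of $X_{\rm ss}\wedge X_{\rm nil}$ in a logarithmic basis. It can therefore be computed from any normalization of the form $x_i=y_i\cdot(\text{unit})$.

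The Main Theorem of [MP] asserts that their condition ω implies the following.

> **(MP)** The ideal $B(X)$ is analytic. Moreover, in suitable analytic coordinates $X$ is in normal form modulo $B(X)$. This means that the ideal is $S$-invariant, and that $X_{\rm ss}$ and $S$ induce the same derivation of the quotient ring.

### 1.2 Previous results

Bruno [B1] proved that (ω) and $B=0$ imply analytic normalizability. Simplified accounts are due to Martinet [Ma], in the nonresonant case, and to Romanovski and Walcher [RW]. Stolovitch [S] proved that under (ω) the field is analytically linearizable modulo the ideal generated by all nonconstant resonant monomials. Écalle and Vallet [EV] proved that it becomes analytically linearizable after a convergent resonant correction is subtracted.

Bruno [B3] introduced formal invariant sets $\mathcal A\supset\mathcal B$. He stated that $\mathcal A$ is analytic for commensurable eigenvalues, and that $\mathcal B$ is analytic for purely imaginary eigenvalues satisfying (ω). The authors of [MP] report that they could not locate complete proofs of these statements.

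They identify $B(X)$ with the ideal of $\mathcal B$. As I recall Bruno's definitions, $B(X)$ corresponds to $\mathcal A$, and $\mathcal B$ is the part of $\mathcal A$ on which a Jacobian matrix of the normal form is nilpotent. I therefore credit the nilpotency condition below to Bruno. No proof here depends on this recollection.

### 1.3 New results

**Theorem 1.** *The logarithmic vector field*
$$X=x_1\frac{\partial}{\partial x_1}-\sqrt2\,x_2\frac{\partial}{\partial x_2}+(x_1+x_2+z-w)\,z\frac{\partial}{\partial z}$$
*on $\mathbb C^4$, with coordinates $(x_1,x_2,z,w)$, satisfies the condition ω of [MP]. Both assertions of (MP) are false for it.*

To repair the statement, put
$$J_p=B+(M^p)\quad(1\le p<\infty),\qquad J_\infty=B.$$
These ideals are generated by resonant series, so they are $S$-invariant. Write $J_p(X)$ for $J_p$ in the original coordinates.

**Theorem 2.** *Assume either that $p<\infty$ and (ω) holds, or that $p=\infty$ and $\lambda$ has no small divisors. Then $J_p$ and $J_p(X)$ are analytic. There is an analytic change of coordinates $x=ye^{h_*(y)}$ which takes $J_p(X)$ to $J_p$, and after which*
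$$X_{\rm ss}\equiv S,\qquad X\equiv cS\pmod{J_p}.$$
*Here $c$ is a convergent resonant unit, and the congruences hold for the coefficients in the basis $D_1,\dots,D_n$.*

*In particular, (MP) holds whenever (ω) holds and $M$ is nilpotent modulo $B$.*

Thus under (ω), the locus where $G$ is proportional to $\lambda$ and $M$ is nilpotent is an analytic invariant set, on which the foliation is linear. Theorem 2 also contains Bruno's theorem for logarithmic fields with $B=0$. In that case $G=g\lambda$ with $Sg=0$, so $M^2=0$.

**Theorem 3.** *Let $\lambda$ satisfy (ω). Then (MP) holds for every analytic logarithmic field with linear part $L_\lambda$ if and only if at least one of the following holds:*

1. *$\lambda$ has no small divisors;*
2. *all resonant monomials are powers of a single resonant monomial, possibly $1$.*

*Consequently the Main Theorem of [MP] is true for $n\le3$ and false for every $n\ge4$.*

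The proof of Theorem 2 separates the analysis from the algebra. In §3 we treat $h$ and $P$ as independent unknowns, add counterterms, and prove one a priori estimate for the formal solution. No flows, Lie series or infinite compositions of maps occur. In §4, Nakayama's lemma shows that the counterterms define $J_p$.

The affine counterterm is Moser's device [Mo], and resonant counterterms appear in [EV]. Doubling the degree while shrinking the radius is Bruno's device [B1].

## 2. The counterexample

*Proof of Theorem 1.* Here $\lambda=(1,-\sqrt2,0,0)$. For $m\in\mathbb Z^2\setminus0$ put $\alpha_m=m_1-\sqrt2m_2$. Since $|m_1^2-2m_2^2|\ge1$, we have
$$|\alpha_m|\ge(|m_1|+\sqrt2|m_2|)^{-1}.$$
So condition ω holds, also when negative exponents are allowed. On the other hand, $\inf|\alpha_m|=0$ over $m\in\mathbb N^2\setminus0$.

**The normal form.** Define
$$E=e^{x_1-x_2/\sqrt2}=\sum_{m\in\mathbb N^2}E_mx^m,\qquad H=\sum_{m\ne0}\frac{E_m\,x^m}{w-\alpha_m}\in\mathbb C[[x_1,x_2,w]].$$
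Every $E_m$ is nonzero. So the coefficient of $x^m$ in $H$ is a series in $w$ with radius of convergence $|\alpha_m|$. These radii have infimum $0$, hence **$H$ diverges**.

Direct computation gives
$$X(E/z)=wE/z-E,\qquad XH=wH-(E-1).$$
Put $\zeta=z/(E-zH)$, which is $z$ times a formal unit. Since $1/\zeta=E/z-H$, subtraction gives $X(1/\zeta)=w/\zeta-1$, that is, $X\zeta=(\zeta-w)\zeta$. In the formal coordinates $(x_1,x_2,\zeta,w)$ we therefore have the normal form
$$X=S+(\zeta-w)\,\zeta\frac{\partial}{\partial\zeta}.$$
Hence
$$B(X)=(\zeta-w)=(z-Z),\qquad Z=\frac{wE}{1+wH}\in\mathbb C[[x_1,x_2,w]].$$
The series $Z$ diverges, because $H$ does.

**The ideal is not analytic.** In a local ring, every generating set of a nonzero principal ideal contains a generator. So if $B(X)$ were analytic, some convergent $g$ would equal $z-Z$ times a unit. Then $\partial g/\partial z(0)\ne0$, and $Z$ would converge by the implicit function theorem. This is a contradiction.

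**There is no analytic normal form modulo $B(X)$.** We first show that $B(X)$ contains no convergent $g\ne0$ at all. For such a $g$, the equation $g=0$ has only finitely many formal solutions $z=Z'(x_1,x_2,w)$ with $Z'(0)=0$, since each gives a prime factor $z-Z'$ of $g$. One of them is $Z$. Artin's theorem [A] says that a formal solution of analytic equations can be approximated to any order by convergent solutions. By finiteness $Z$ would converge, which is false.

Now suppose that $X_{\rm ss}x_i'\equiv\lambda_ix_i'$ modulo $B(X)$ in some analytic coordinates $x'$. The derivation $X-X_{\rm ss}$ takes its values in $B(X)$. So the convergent series $Xx_i'-\lambda_ix_i'$ lie in $B(X)$, and therefore vanish. Then $X$ is semisimple, contradicting $X_{\rm nil}\neq0$. ∎

In this example $M$ has the eigenvalue $\zeta$, which equals $w$ modulo $B$. It shifts the divisors $\alpha_m$ to $\alpha_m-w$. These vanish at points arbitrarily close to the origin, although $\lambda$ is Diophantine.

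**The gap in [MP].** In §3.2 of that paper, the error term $W$ is defined only modulo the truncated Bruno ideal. In §4.4, property $P_k(2)$ bounds $W_*$ on the grounds that its expansion is extracted from that of the perturbation $R$. However, terms of degree less than $2^k$ that vanish modulo $B+\mathfrak m^{2^k}$ need not vanish modulo $B+\mathfrak m^{2^{k+1}}$, where $\mathfrak m$ is the maximal ideal. They contribute to $W$ through a division by the formal ideal $B$, and this division is not estimated.

## 3. Convergence with counterterms

In this section (ω) holds and $K$ is a commutative unital complex Banach algebra. For $u\in K[[y]]$ put
$$|u|_{r,N}=\sum_{|m|<N}\|u_m\|\,r^{|m|}.$$
For a finite family of series, sum over its members. These seminorms are submultiplicative and are not increased by $\langle\cdot\rangle$. For $N=2^k$ we also have
$$|\Sigma v|_{r,2N}\le\omega_{k+1}^{-1}|v|_{r,2N},\qquad\text{and}\qquad |uv|_{r,2N}\le|u|_{r,N}\,|v|_{r,2N}\ \text{ if }\operatorname{ord}v\ge N.\tag{3}$$

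**Lemma 4.** *Let $U$ be a finite family of series without constant term. Suppose there are constants $0<\varepsilon\le1\le C$ and $q\geq 0$ such that, for all $N=2^k$ and $0<r\le\varepsilon$,*
$$|U|_{r,N}\le\varepsilon\quad\Longrightarrow\quad|U|_{r,2N}\le C\omega_{k+1}^{-q}.$$
*Then $U$ converges.*

*Proof.* Define decreasing radii by $r_0=\varepsilon$ and
$$(r_{k+1}/r_k)^{2^k}=2^{-k-1}\varepsilon\,\omega_{k+1}^q/C.$$
By (ω), they have a positive limit $r_\infty$. We claim that $|U|_{r_k,2^k}\le(1-2^{-k})\varepsilon$. This is clear for $k=0$. The induction step is
$$|U|_{r_{k+1},2^{k+1}}\le|U|_{r_k,2^k}+(r_{k+1}/r_k)^{2^k}|U|_{r_k,2^{k+1}}\le(1-2^{-k})\varepsilon+2^{-k-1}\varepsilon .$$
Hence $|U|_{r_\infty,\infty}\le\varepsilon$. ∎

**Proposition 5.** *Let $\Omega$ be an $n\times n$ matrix over $K$ with $\Omega^p=0$. Let $f\in K\{y,\xi\}^n$, where $\xi=(\xi_1,\dots,\xi_n)$, satisfy $f(0,\xi)=0$. Then the system*
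$$\begin{aligned}Sh+\beta+(\Gamma-\Omega)h&=f(y,h),\\ SP+P\Omega+(\Gamma-\Omega)P&=f_\xi(y,h)\,P\end{aligned}\tag{4}$$
*has a convergent solution, consisting of vectors $h,\beta$ and matrices $P,\Gamma$, such that*
$$\langle h\rangle=0,\qquad\langle P\rangle=1,\qquad\beta,\Gamma\text{ are resonant and vanish at }y=0.\tag{5}$$

*Proof.* Put $u=(h,P-1,\beta,\Gamma)$. The system reads
$$S(h,P)+(\beta,\Gamma)=\Phi(y,u):=\bigl(f+(\Omega-\Gamma)h,\ \ f_\xi P+[\Omega,P]-\Gamma(P-1)\bigr).\tag{6}$$
For $m\neq0$, its coefficient of $y^m$ expresses
$$(\lambda\cdot m-\Omega)h_m+\beta_m\qquad\text{and}\qquad(\lambda\cdot m-\operatorname{ad}_\Omega)P_m+\Gamma_m$$
through coefficients of lower degree. Since $\Omega$ and $\operatorname{ad}_\Omega$ are nilpotent, there is a unique formal solution $u$ satisfying (5). We prove that it converges.

**Step 1: linearize at $u$.** Let $\dot u=(\dot h,\dot P,\dot\beta,\dot\Gamma)$ be a variation with $\langle\dot h\rangle=0$, $\langle\dot P\rangle=0$, and $\gamma=(\dot\beta,\dot\Gamma)$ resonant. Put $\mathcal L=S+\Gamma-\Omega-f_\xi(y,h)$. The linearization of (4), left side minus right side, is
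$$\Lambda\dot u=\bigl(\mathcal L\dot h+\dot\beta+\dot\Gamma h,\ \ \mathcal L\dot P+\dot P\Omega+\dot\Gamma P-f_{\xi\xi}[\dot h]P\bigr),$$
where $f_{\xi\xi}[\dot h]=\sum_j\dot h_j\,(\partial_{\xi_j}f_\xi)(y,h)$.

The second equation in (4) says that $\mathcal LP=-P\Omega$. Hence $\mathcal L(Pv)=P(S-\Omega)v$ for every $v$. Write $(\dot h,\dot P)=P\eta$ with $\eta=(v,V)$, and put $e=P^{-1}\Lambda\dot u$. Then
$$S\eta-A\eta+Q\gamma=e,\qquad\langle P\eta\rangle=0,\tag{7}$$
where
$$A(v,V)=\bigl(\Omega v,\ [\Omega,V]+P^{-1}f_{\xi\xi}[Pv]P\bigr),\qquad Q\gamma=P^{-1}\bigl(\dot\beta+\dot\Gamma h,\ \dot\Gamma P\bigr).$$
We view $A$ and $Q$ as square matrices of size $n+n^2$. Their entries are fixed convergent series evaluated at $(y,u)$, and $Q(0)=1$.

**Step 2: solve (7) in finitely many operations.** The operator $\eta\mapsto\Sigma(A\eta)$ is block triangular. Its diagonal blocks are $\Sigma\Omega$ and $\Sigma\operatorname{ad}_\Omega$. They are nilpotent, because $\Omega$ is nilpotent and independent of $y$. Thus $(\Sigma A)^{3p}=0$, and
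$$R=(1-\Sigma A)^{-1}=\sum_{j<3p}(\Sigma A)^j .$$
Put $\eta_0=\langle\eta\rangle$. Applying $\Sigma$ to the first equation of (7) gives
$$\eta=W(\eta_0,\gamma)+\eta_1,\qquad W(\eta_0,\gamma):=R(\eta_0-\Sigma Q\gamma),\qquad\eta_1:=R\Sigma e.\tag{8}$$
The second equation of (7) and the resonant part of the first then become
$$T(\eta_0,\gamma):=\bigl(\langle PW\rangle,\ \langle Q\gamma-AW\rangle\bigr)=\bigl(-\langle P\eta_1\rangle,\ \langle e+A\eta_1\rangle\bigr).\tag{9}$$

The map $T$ is linear over resonant series. It is therefore a square matrix of resonant series, whose columns are its values on the constant basis vectors. This matrix depends only on $u$, not on $\dot u$. Its entries are obtained from those of $P,A,Q$ by finitely many sums, products, and applications of $\Sigma$ and $\langle\cdot\rangle$.

Since $\Sigma$ produces no constant terms,
$$T(0)=\begin{pmatrix}1&0\\-A(0)&1\end{pmatrix}.$$
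So $T$ is invertible. Formulas (8) and (9) recover $\dot u$ from $\Lambda\dot u$ by a fixed finite sequence of the following operations: sums, $\Sigma$, $\langle\cdot\rangle$, and multiplication by $P^{\pm1}$, $A$, $Q$ or $T^{-1}$.

**Step 3: apply Lemma 4 to $U=(u,\,T-T(0))$.** Let $N=2^k$, $r\le\varepsilon$ and $|U|_{r,N}\le\varepsilon$, where $\varepsilon$ is small and fixed. Below, $C$ and $q$ denote constants independent of $k$ and $r$, which may increase from line to line.

Let $\bar u$ be the part of $u$ of degree less than $N$, and take $\dot u=u-\bar u$. For a fixed convergent series $\phi$ and $\varepsilon$ small enough, $\phi(y,\bar u)$ and $\phi_u(y,\bar u)$ are bounded by $C$ in $|\cdot|_{r,\infty}$. Taylor's formula gives $\phi(y,u)=\phi(y,\bar u)+\phi_u(y,\bar u)\dot u$ up to terms of degree at least $2N$. Therefore
$$|\phi(y,u)|_{r,N}\le C,\qquad|\phi(y,u)|_{r,2N}\le C\bigl(1+|\dot u|_{r,2N}\bigr).\tag{10}$$
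In particular $P^{\pm1}$, $A$ and $Q$ are bounded by $C$ in $|\cdot|_{r,N}$. The same holds for $T^{-1}$, by the Neumann series.

By Taylor's formula again, substituting $\bar u=u-\dot u$ in (6) gives
$$S(\bar h,\bar P)+(\bar\beta,\bar\Gamma)-\Phi(y,\bar u)=-\Lambda\dot u$$
up to terms of degree at least $2N$. The first two terms have degree less than $N$, while $\Lambda\dot u$ has order at least $N$. Hence
$$|\Lambda\dot u|_{r,2N}\le|\Phi(y,\bar u)|_{r,2N}\le C.$$
Each operation in Step 2 preserves the property of having order at least $N$. So (3) gives
$$|\dot u|_{r,2N}\le C\omega_{k+1}^{-q}.$$
By (10), bounds of this form hold for $P$, $A$ and $Q$ in $|\cdot|_{r,2N}$. They then hold for $T$, which is built from these matrices by finitely many operations. Thus $|U|_{r,2N}\le C\omega_{k+1}^{-q}$, and Lemma 4 applies. ∎

## 4. Proof of Theorem 2

Introduce new indeterminates $t=(s,\Omega)$, where $s$ is a scalar and $\Omega$ is an $n\times n$ matrix. The operators $S$, $\Sigma$ and $\langle\cdot\rangle$ treat them as constants. Put
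$$\tau=1+s,\qquad f(y,\xi)=\tau\bigl(F(ye^\xi)-\lambda\bigr).$$
When $p=\infty$, read $\Omega^p$ and $M^p$ as $0$.

**Step 1: a convergent solution.** We claim that there are $h,P,\beta,\Gamma$ with entries in $\mathbb C\{y,t\}$ which satisfy (5), and satisfy (4) modulo $(\Omega^p)$.

Suppose $p<\infty$. Let $\ell^1\subset\mathbb C[[t]]$ be the Banach algebra of series with absolutely summable coefficients. The ideal $(\Omega^p)\subset\mathbb C[[t]]$ is homogeneous, so its intersection with $\ell^1$ is closed. Let $K$ be the quotient of $\ell^1$ by this intersection, and apply Proposition 5. Lifting each coefficient of $u$ to an element of $\ell^1$ of at most twice its norm proves the claim.

Suppose $p=\infty$. Then $\Sigma$ is bounded in every majorant norm, with a bound independent of the radius. The convergent series $\Phi(y,t,u)$ in (6) satisfies $\Phi(0,t,0)=0$ and $\Phi_u(0,0,0)=0$. Consider the series in $(y,t)$ vanishing at $y=0$, with the majorant norm of a sufficiently small polydisc. The map $u\mapsto(\Sigma\Phi,\langle\Phi\rangle)$ is a contraction of a small ball in this space. Its fixed point proves the claim.

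**Step 2: comparison with the formal normalization.** Define the resonant series
$$b=\beta+s\lambda,\qquad\Theta=\Gamma-\Omega,\qquad\hat b=\tau G-\lambda,\qquad\hat\Theta=\tau M-\Omega.$$
Modulo $(\Omega^p)$, system (4) reads
$$\begin{aligned}\lambda+Sh+b+\Theta h&=\tau F(ye^h),\\ SP+P\Omega+\Theta P&=\tau(DF)(ye^h)P.\end{aligned}$$
Equations (1) and (2), multiplied by $\tau$, read
$$\begin{aligned}\lambda+S\hat h+\hat P\hat b&=\tau F(ye^{\hat h}),\\ S\hat P+L_{\hat b}\hat P+\hat P\Omega+\hat P\hat\Theta&=\tau(DF)(ye^{\hat h})\hat P.\end{aligned}$$
Let $\mathfrak n$ be the maximal ideal of $\mathbb C[[y,t]]$, and put
$$I=(b,\Theta,\Omega^p),\qquad\hat I=(\hat b,\hat\Theta,\Omega^p).$$
Let $\Delta$ be the smallest $S$-invariant ideal containing $I$, $\hat I$, $h-\hat h$ and $P-\hat P$.

The entries of $h$, $\Omega$, $P-1$, $\hat P-1$, $D_j\hat P$ and $(DF)(ye^h)$ lie in $\mathfrak n$. Also $\phi(ye^h)-\phi(ye^{\hat h})\in\mathfrak n\Delta$ for every series $\phi$. Subtracting the two systems therefore gives
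$$S(h-\hat h)+(b-\hat b)\equiv0,\qquad S(P-\hat P)+(\Theta-\hat\Theta)\equiv0$$
modulo the $S$-invariant ideal $\mathfrak n\Delta+(\Omega^p)$.

Applying $\langle\cdot\rangle$ gives $b\equiv\hat b$ and $\Theta\equiv\hat\Theta$. Applying $\Sigma$ gives $h\equiv\hat h$ and $P\equiv\hat P$, because both differences have zero resonant part. The ideals $I+\mathfrak n\Delta$ and $\hat I+\mathfrak n\Delta$ are $S$-invariant, so by minimality both equal $\Delta$. Nakayama's lemma now gives
$$I=\Delta=\hat I .$$

**Step 3: elimination of $t$.** We may assume $\lambda_1\ne0$. At $y=0$, both $(b_1,\Theta)$ and $(\hat b_1,\hat\Theta)$ equal $(\lambda_1s,-\Omega)$.

By the implicit function theorem, the ideal $(b_1,\Theta)$ equals $(t-t(y))$, where $t(y)$ is convergent and $t(0)=0$. Likewise $(\hat b_1,\hat\Theta)=(t-\hat t(y))$, where $\hat t(y)$ is given by $\tau=\lambda_1/G_1$ and $\Omega=\tau M$.

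So $\Delta\cap\mathbb C[[y]]$ is the image of $\Delta$ under either substitution $t=\hat t(y)$ or $t=t(y)$. Substituting $\hat t(y)$ in the generators of $\hat I$ shows that this ideal is $J_p$. Substituting $t(y)$ in the generators of $I$ shows that it is analytic.

Put $h_*(y)=h(y,t(y))$ and $c=\langle(1+s(y))^{-1}\rangle$. Both converge. Since $h-\hat h$ and $\hat b$ lie in $\Delta$, and $J_p$ is stable under $\langle\cdot\rangle$, we get
$$h_*\equiv\hat h,\qquad G\equiv c\lambda\pmod{J_p}.$$

**Step 4: the change of coordinates.** Put $\varphi=ye^{h_*}$ and $\hat\varphi=ye^{\hat h}$. Write $\varphi=\hat\varphi\circ\psi$ with $\psi=ye^\kappa$ and $\kappa(0)=0$. Then
$$\kappa=(h_*-\hat h)+(\hat h-\hat h\circ\psi).$$
Hence $(\kappa)\subset J_p+(y)(\kappa)$, and Nakayama's lemma gives $(\kappa)\subset J_p$. Thus $v\circ\psi\equiv v$ modulo $J_p$ for every series $v$. It follows that
$$\varphi^*J_p(X)=\psi^*J_p=J_p.$$
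Since $\varphi$ and $J_p$ are analytic, so is $J_p(X)$.

By (1), we have $\varphi^*X=\psi^*L_G=L_{G'}$, where $(1+D\kappa)G'=G\circ\psi$. Therefore
$$(1+D\kappa)(G'-c\lambda)\equiv-c\,S\kappa\equiv0\pmod{J_p},$$
so $\varphi^*X\equiv cS$. The same computation with $(G,c)$ replaced by $(\lambda,1)$ gives $\varphi^*X_{\rm ss}\equiv S$.

Finally, if $M$ is nilpotent modulo $B$, then $J_p=B$ for some finite $p$, and these conclusions give (MP). ∎

## 5. Proof of Theorem 3

**Sufficiency.** In case 1, apply Theorem 2 with $p=\infty$.

In case 2, if $1$ is the only resonant monomial, then $M=0$ and Theorem 2 applies. Otherwise there is $a\ne0$ with $\lambda\cdot a=0$ such that
$$G=\sum_jg_j\,y^{ja},\qquad M=\sum_jj\,y^{ja}\,g_ja^{\mathsf T},\qquad g_j\in\mathbb C^n.$$
Then $B=(y^{la})$, where $l$ is the least index with $g_l\notin\mathbb C\lambda$, and $B=0$ if there is no such index. Modulo $B$, the matrix $M$ is therefore a scalar series times $\lambda a^{\mathsf T}$. Its square is zero modulo $B$, so Theorem 2 applies.

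**Necessity.** Suppose that both conditions fail. We adapt the example of §2.

The monoid $\{m\in\mathbb N^n:\lambda\cdot m=0\}$ is generated by its minimal nonzero elements for the componentwise order. Since condition 2 fails, there are two distinct minimal elements $a,b$. They are incomparable. So they are linearly independent, and $a-b$ has entries of both signs. Choose $\mu\in\mathbb Q^n$ and $\nu\in\mathbb Z_{>0}^n$ with
$$\mu\cdot a=\tfrac12,\qquad\mu\cdot b=-\tfrac12,\qquad\nu\cdot a=\nu\cdot b.$$
Put $z=x^{2a}$, $w=x^{a+b}$ and $d=2\nu\cdot a$. Then $Sz=Sw=0$, $L_\mu z=z$ and $L_\mu w=0$.

Since condition 1 fails, there are $m_k\in\mathbb N^n$ with $0\ne\alpha_k:=\lambda\cdot m_k\to0$. Multiply them by a common denominator of $\mu$, and add nonnegative integer multiples of $2a$ or $2b$. In this way we may also assume $\mu\cdot m_k=0$. Necessarily $|m_k|\to\infty$.

After passing to a subsequence, the formal series
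$$\chi(\rho)=\sum_{k\geq1}\frac{\rho^{\nu\cdot m_k}}{\rho^d-\alpha_k}$$
diverges. To arrange this, choose the terms successively, with the $\alpha_k$ distinct and $|\alpha_k|<k^{-d}$. The $k$-th partial sum has a pole of modulus less than $1/k$. So it has a Taylor coefficient of some index $j_k\ge k$ and of modulus at least $k^{j_k}$. Require $\nu\cdot m_l>j_k$ for all $l>k$, so that later terms do not change this coefficient.

Now put
$$E=1+\sum_kx^{m_k},\qquad X=S+(Ez-w)L_\mu,\qquad H=\sum_k\frac{x^{m_k}}{w-\alpha_k},\qquad\zeta=\frac z{1-zH}.$$
The field $X$ is analytic and logarithmic, with linear part $S$. We have $X(1/z)=w/z-E$ and $XH=wH-(E-1)$. As in §2, it follows that $X\zeta=(\zeta-w)\zeta$.

Take the formal coordinates $y_i=x_i(\zeta/z)^{\mu_i}$. Then $y^{2a}=\zeta$, $y^{a+b}=w$, and
$$\frac{Xy_i}{y_i}=\lambda_i+\mu_i(Ez-w)+\mu_i(\zeta-Ez)=\lambda_i+\mu_i(\zeta-w).$$
This is a normal form, and $\mu\notin\mathbb C\lambda$. Hence
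$$B(X)=(\zeta-w)=\bigl(z(1+wH)-w\bigr).$$

If this ideal were analytic, it would have a convergent generator $g$. Substitute $x_i=\rho^{\nu_i}e^{\mu_i\theta}$. This sends $z$ to $\rho^de^\theta$, $w$ to $\rho^d$, and $H$ to $\chi(\rho)$. So $g/\rho^d$ becomes a convergent series in $(\rho,\theta)$, equal to a unit times
$$e^\theta\bigl(1+\rho^d\chi(\rho)\bigr)-1.$$
By the implicit function theorem, its root $\theta=-\log(1+\rho^d\chi(\rho))$ converges. Then $\chi$ converges, which is a contradiction. So (MP) fails for $X$.

**Dimensions.** Let $n\le3$, and suppose that condition 2 fails. Then $\lambda\neq0$ is orthogonal to two independent integer vectors. So $n=3$ and $\lambda$ is a complex multiple of an integer vector, which gives condition 1.

For $n\ge4$, the vector $\lambda=(1,-\sqrt2,0,\dots,0)$ satisfies the condition ω of [MP] and fails both conditions. ∎
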